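# A short proof of the characterization of infinitely divisible permanental processes

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbaum and Kaspi showed that a permanental process is infinitely divisible exactly when it is associated to a Markov process. We give a short proof, for vectors and for processes with a continuous kernel. It rests on the fact that the entries of the resolvent of an irreducible infinitely divisible kernel never vanish, and hence never change sign. The kernel may be nonsymmetric, singular or reducible.

**Keywords:** permanental process, infinite divisibility, Green function, local times, M-matrix, Ray resolvent.

**AMS subject classification:** 60E07, 60J25, 60J55, 60G15.

## 1. Introduction

The Laplace transforms of a permanental process are negative powers of determinants $|I+\alpha K|$, where $K$ is a finite restriction of a kernel and $\alpha$ is diagonal (Vere-Jones [15]). Squares of centered Gaussian processes are the basic example. The central result of Eisenbaum and Kaspi [7] identifies the infinitely divisible ones: they are those which admit as kernel the Green function of a Markov process. The symmetric case goes back to Griffiths [10], Bapat [1] and Eisenbaum and Kaspi [6].

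The necessity is the difficult half. Its proof in [7] starts from the criterion of Griffiths and Milne [11], which involves cycles of every length. Bapat's argument then produces a choice of signs, and the theory of M-matrices produces a finite Markov chain. For a continuous kernel one continues as in [6]: the space is discretized, the complete maximum principle is carried through two limits, and Hunt's theorem and a Ray–Knight compactification are applied. In the nonsymmetric case the first of these steps needs repair; see Maunoury [13] and Eisenbaum and Maunoury [8].

We replace this chain of results by two observations on the resolvent $R(\alpha)=K(I+\alpha K)^{-1}$.

* The product $R_{xy}R_{yx}$ is a nonnegative, nonincreasing, rational function of $\alpha$. It therefore vanishes everywhere or nowhere. This determines the signs of $R(\alpha)$ for all $\alpha$ at once.
* Once the kernel is rescaled so that one of its columns is constant, a positive resolvent is automatically sub-Markovian. With an atomic reference measure, Ray's theorem then applies directly.

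The only results we quote, apart from textbook facts, are the classical theorems of Bernstein and Ray.

The closest earlier argument is due to Eisenbaum [4, proof of Theorem 3.1]. She derives from positive correlation the inequalities (4.5) and (4.6) below, for scalar $\alpha$, and notes that the two terms of (4.6) have the same sign. We borrow this remark. Such inequalities do not by themselves fix the signs of a matrix with zero entries, and the first observation above is what removes this difficulty. A rescaling close to ours appears in [5]. The proof of sufficiency is the standard Feynman–Kac computation (see [12]), and our construction of local times follows the classical method for additive functionals (see [2]).

Section 2 presents the processes associated to Markov processes, with their Lévy measures. Section 3 states the characterization and explains how it must be worded for reducible kernels. All proofs are in Section 4.

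## 2. Permanental processes and Green functions

Let $k$ be a real function on $E\times E$. Given a finite set $F\subset E$, we write $K=(k(x,y))_{x,y\in F}$, and likewise $G$ for a function $g$. A vector indexed by $F$ is identified with the corresponding diagonal matrix.

**Definition 2.1.** A nonnegative process $(\psi_x,\,x\in E)$ is *permanental with kernel $k$ and index $\beta>0$* if, for every finite $F$ and every $\alpha\in\mathbb R_+^F$, we have $|I+\alpha K|>0$ and
$$\mathbb E\,e^{-\frac12\langle\alpha,\psi\rangle}=|I+\alpha K|^{-1/\beta}.$$
It is *infinitely divisible* if all its finite-dimensional marginals are.

Two kernels are called *equivalent* if they have the same principal minors. Equivalent kernels define the same process. For instance, $d(x)g(x,y)d(y)$ is equivalent to $g(x,y)d(y)^2$.

By a Markov process we mean a right-continuous strong Markov process $X$, possibly killed, on a separable metric space $S$. A *local time* at $\xi\in S$ is a nonzero continuous additive functional $L$ such that $dL_t$ is carried by $\{t:X_t=\xi\}$.

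**Definition 2.2.** A finite function $g$ on $E\times E$ is a *Green function* if there are a Markov process $X$, a map $j:E\to S$ and local times $L^y$ at the points $j(y)$ such that
$$g(x,y)=\mathbb E_x(L^y_\infty).$$
Here $\mathbb P_x$ is the law of $X$ started at $j(x)$. A permanental process admitting $g$ as kernel is said to be *associated* to $X$.

The usual case is $S=E$ with $j$ the identity; Remark 3.1.2 discusses the role of $j$. A positive multiple of a local time is a local time. Hence $g(x,y)d(y)^2$ is again a Green function whenever $d$ has no zero.

For $g(a,a)>0$, let $\tilde{\mathbb P}_a$ be the law of the path $\omega$ killed at time $t$, where $(\omega,t)$ has distribution $\mathbb P_a(d\omega)\,dL^a_t(\omega)/g(a,a)$. By the Markov property, its density with respect to $\mathbb P_a$ on the paths alive at time $s$, observed up to that time, is $\mathbb E_{X_s}(L^a_\infty)/g(a,a)$. It is thus the law used in [7], that of $X$ killed at its last visit to $a$.

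**Theorem 2.3.** *Let $g$ be a Green function and $\beta>0$. There is an infinitely divisible permanental process $\psi$ with kernel $g$ and index $\beta$. If $g(a,a)>0$, then for every nonnegative measurable functional $H$,*
$$\mathbb E\big[\psi_a\,H(\tfrac12\psi)\big]=\frac{2g(a,a)}{\beta}\;\mathbb E\otimes\tilde{\mathbb E}_a\big[H(\tfrac12\psi+L_\infty)\big].\tag{2.1}$$
*On every finite set containing $a$, the Lévy measure $\nu$ of $\frac12\psi$ satisfies*
$$u_a\,\nu(du)=\frac{g(a,a)}{\beta}\,\tilde{\mathbb P}_a(L_\infty\in du).\tag{2.2}$$

For $\beta=2$, these are the isomorphism theorem and the Lévy measure of [7].

## 3. Characterization of infinite divisibility

Define
$$k^\circ(x,y)=\begin{cases}k(x,y)&\text{if }k(y,x)\neq0,\\ 0&\text{otherwise.}\end{cases}$$
A *cycle* of $k$ is a sequence $x_1,\dots,x_n$, with $n\ge1$ and repetitions allowed, such that $k(x_1,x_2)k(x_2,x_3)\cdots k(x_n,x_1)\ne0$. The kernel is *irreducible* if any two points lie on a common cycle.

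**Theorem 3.1.** *Let $E$ be a separable metric space and $\beta>0$. Let $k$ be continuous on $E\times E$, with $k(x,x)>0$ for every $x$. The following are equivalent.*

*(i) $k$ is the kernel of an infinitely divisible permanental process with index $\beta$.*

*(ii) $k$ is equivalent to $k^\circ$, and*
$$k^\circ(x,y)=d(x)g(x,y)d(y),$$
*where $g$ is a Green function and $d$ is continuous and has no zero.*

*(iii) $k$ is equivalent to a Green function.*

*When they hold, $k^\circ=k$ if $k$ is symmetric or irreducible, or if $E$ is connected. One can take $d>0$ if $k\geq0$ or if $E$ is connected.*

*In particular, a permanental process with such a kernel is infinitely divisible if and only if it is associated to a Markov process.*

For vectors, recall that a *signature matrix* is a diagonal matrix with entries $\pm1$. An *M-matrix* is a nonsingular matrix with nonpositive off-diagonal entries and a nonnegative inverse.

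**Corollary 3.2.** *Let $K$ be a real nonsingular matrix indexed by a finite set $E$. The following are equivalent.*

*(i) $K$ is the kernel of an infinitely divisible permanental vector.*

*(ii) $K$ is equivalent to a matrix $B$ such that $\sigma B^{-1}\sigma$ is an M-matrix for some signature matrix $\sigma$.*

*(iii) $K$ is equivalent to a matrix $B=dGd$, where $d$ is diagonal and $G$ is the Green function of a Markov chain with state space $E$.*

*One can take $B=K^\circ$, which is $K$ itself if $K$ is symmetric or irreducible.*

**Remark 3.1.1.** Lemma 4.2 and Theorems 4.3 and 4.4 of [7] (numbered as in the arXiv version) are stated with $k$ in place of $k^\circ$. For reducible kernels this cannot be maintained. The matrix
$$K=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}$$
is the kernel of three independent gamma variables. It is not of the form $dGd$, because $g(1,2)g(2,3)>0$ forces $g(1,3)>0$ by the strong Markov property. Likewise, the infinitely divisible kernel $\left(\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right)$ shows that $d$ cannot always be positive. These corrections concern only the form of the kernel and leave the statement about processes unchanged. We claim no priority for the corrected matrix criterion; see [8].

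**Remark 3.1.2.** The map $j$ allows points to be identified, as the kernel $k\equiv1$ requires. It also allows points to be added, as the compactification in [6] does. Two complements hold in Theorem 3.1(ii).

(a) If no $2\times2$ principal minor of $k$ vanishes, then $j$ is injective. If moreover $E$ is compact, the state space is $E$.

(b) In all cases, $g$ is the potential density of a sub-Markovian transition function $(p_t)_{t>0}$ on $E$ itself: $\int_0^\infty p_t(x,dy)\,dt=g(x,y)\,m(dy)$ for a $\sigma$-finite measure $m$ with full support.

## 4. Proofs of Sections 2 and 3

Write $\partial_x=\partial/\partial\alpha_x$. A smooth function $f$ on $\mathbb R_+^F$ is *completely monotone* if $(-\partial_{x_1})\cdots(-\partial_{x_n})f\ge0$ for all $n\ge0$ and all $x_1,\dots,x_n\in F$.

**Theorem A** (Bernstein; see [3, Chapter 4]). *A smooth function on $\mathbb R_+^F$ is the Laplace transform of a finite positive measure on $\mathbb R_+^F$ if and only if it is completely monotone.*

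**Theorem B** (Ray [14]; see [9]). *Let $S$ be a compact metric space. Let $(U_\lambda)_{\lambda>0}$ be positive operators on $C(S)$ with $U_\lambda-U_\mu=(\mu-\lambda)U_\lambda U_\mu$ and $\lambda U_\lambda1\le1$. Suppose that the nonnegative $f\in C(S)$ satisfying $\lambda U_\lambda f\le f$ for all $\lambda$ separate the points of $S$. Then there is a right-continuous strong Markov process $X$ on $S$, possibly sent to an isolated cemetery, such that*
$$U_\lambda f(\xi)=\mathbb E_\xi\int_0^\infty e^{-\lambda t}f(X_t)\,dt .$$
*The branching points, where $\mathbb P_\xi(X_0=\xi)<1$, form a Borel set which $X$ almost surely never visits.*

Functions are taken to vanish at the cemetery. We use the strong Markov property in the following standard form. For continuous additive functionals $A$, $B$ and a nonnegative continuous adapted process $Z$,
$$\mathbb E_\xi\int_0^\infty Z_s\,(B_\infty-B_s)\,dA_s=\mathbb E_\xi\int_0^\infty Z_s\,\mathbb E_{X_s}(B_\infty)\,dA_s.\tag{4.1}$$

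Fix a finite set $F$ and put $\Delta(\alpha)=|I+\alpha K|$. Where $\Delta>0$, put $R(\alpha)=K(I+\alpha K)^{-1}$. The entries of $R$ are rational functions of $\alpha$, we have $R(0)=K$, and
$$K=R+R\alpha K.\tag{4.2}$$
Differentiating the determinant and the inverse gives
$$\partial_x\log\Delta=R_{xx},\qquad \partial_zR_{xy}=-R_{xz}R_{zy}.\tag{4.3}$$

**Lemma 4.1.** *$K$ is the kernel of an infinitely divisible permanental vector with index $\beta$ if and only if $\Delta>0$ on $\mathbb R_+^F$ and every $R_{xx}$ is completely monotone.*

**Proof.** By Theorem A, infinite divisibility means that $\Delta^{-b}$ is completely monotone for $b=1/(N\beta)$, $N=1,2,\dots$ By (4.3),
$$-\partial_x\Delta^{-b}=b\,R_{xx}\,\Delta^{-b}.$$
If each of these $\Delta^{-b}$ is completely monotone, so is $R_{xx}\Delta^{-b}$, which tends to $R_{xx}$ with all its derivatives as $b\to0$. Conversely, if the $R_{xx}$ are completely monotone, the same identity and Leibniz's rule give the signs of all derivatives of $\Delta^{-b}$, by induction on their order. $\square$

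**Proof of Theorem 2.3.** Fix $F$ and $\alpha$, and set $A_t=\langle\alpha,L_t\rangle$ and
$$r_{xy}=\mathbb E_x\int_0^\infty e^{-A_t}\,dL^y_t .$$
Since $1-e^{-A_t}=\int_0^te^{-A_s}dA_s$, Fubini's theorem and (4.1) give
$$g(x,y)-r_{xy}=\mathbb E_x\int_0^\infty e^{-A_s}(L^y_\infty-L^y_s)\,dA_s=\sum_z r_{xz}\,\alpha_z\,g(z,y).$$
Thus $G=r(I+\alpha G)$. If $(I+\alpha G)v=0$, then $Gv=0$, and so $v=0$. Hence $\Delta$ never vanishes on $\mathbb R_+^F$, so it is positive, and $R=r$.

Each $R_{xx}$ is therefore a Laplace transform, and Lemma 4.1 applies. The resulting laws are consistent, because setting $\alpha_x=0$ deletes the index $x$ from the determinant. Kolmogorov's theorem gives $\psi$.

By the definition of $\tilde{\mathbb P}_a$,
$$R_{aa}(\alpha)=g(a,a)\,\tilde{\mathbb E}_a\,e^{-\langle\alpha,L_\infty\rangle}.\tag{4.4}$$
Now $\mathbb E[\psi_ae^{-\frac12\langle\alpha,\psi\rangle}]=-2\partial_a\Delta^{-1/\beta}=\frac2\beta R_{aa}\Delta^{-1/\beta}$, which is (2.1) in terms of Laplace transforms. Differentiating the Lévy–Khintchine formula for $\frac12\psi$ gives
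$$\beta^{-1}R_{aa}=b_a+\int u_a\,e^{-\langle\alpha,u\rangle}\,\nu(du),$$
where $b_a\geq 0$ is the drift. It is zero, since $R_{aa}=g(a,a)/(1+\alpha_ag(a,a))$ tends to $0$ along the $a$-th axis. With (4.4), this proves (2.2). $\square$

The next lemma is the heart of the necessity. Write $x\sim y$ when $k(x,y)k(y,x)\neq0$.

**Lemma 4.2.** *Let $k$ be the kernel of an infinitely divisible permanental process.*

*(a) Any two points $x,y$ of a cycle of $k$, distinct or not, satisfy $x\sim y$.*

*(b) If $x\sim y$, $x\sim o$ and $y\sim o$, then for every finite $F\ni x,y,o$ and every $\alpha\in\mathbb R_+^F$,*
$$k(x,o)\,R_{xy}(\alpha)\,k(y,o)>0 .$$

**Proof.** Fix a finite set $F$ containing the points concerned. By Lemma 4.1 and (4.3),
$$R_{xy}R_{yx}=-\partial_yR_{xx}\ge0,\tag{4.5}$$
$$R_{xz}R_{zy}R_{yx}+R_{xy}R_{yz}R_{zx}=-\partial_z(R_{xy}R_{yx})=\partial_z\partial_yR_{xx}\ge0.\tag{4.6}$$
So $R_{xy}R_{yx}$ is nonnegative and nonincreasing in each variable. If it vanishes at some $\alpha$, it vanishes on $\alpha+\mathbb R_+^F$. Its two factors being rational, one of them is then identically zero. Writing $x\to y$ for $R_{xy}\not\equiv0$, we have shown that
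$$x\to y\ \text{ and }\ y\to x\quad\Longrightarrow\quad R_{xy}R_{yx}>0\ \text{ on }\mathbb R_+^F.\tag{4.7}$$

(a) The relation $\to$ is transitive, because $\partial_zR_{xy}=-R_{xz}R_{zy}$ and a product of nonzero rational functions is nonzero. Also $k(x,y)\ne0$ implies $x\to y$. Hence $x\to y$ and $y\to x$ for any two points of a cycle. Apply (4.7) at $\alpha=0$.

(b) Take $z=o$ and $\alpha=0$ in (4.6). The two terms on the left have a nonnegative sum, and by (4.7) a positive product. So both are positive, and in particular $k(x,y)k(y,o)k(o,x)>0$. As $k(o,x)$ has the sign of $k(x,o)$, the claim holds at $\alpha=0$. By (4.7), $R_{xy}$ never vanishes, so the claim holds for every $\alpha$. $\square$

**Lemma 4.3.** *Let $E$ be a separable metric space, $o\in E$, and $g$ a continuous function on $E\times E$ with $g(\cdot,o)=1$. Suppose that for every finite $F\ni o$ and every $\alpha\in\mathbb R_+^F$, the matrix $R=G(I+\alpha G)^{-1}$ exists and has positive entries. Then $g$ is a Green function.*

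**Proof.** Write $g_y=g(\cdot,y)$, and $\|\cdot\|$ for the uniform norm. All the finite sets $F$ below contain $o$. Column $o$ of (4.2) reads $1=R_{xo}+\sum_zR_{xz}\alpha_z$. Hence
$$R\alpha\ \text{ is a substochastic matrix.}\tag{4.8}$$

*The state space.* Let $u=\sum_{y\in A}c_yg_y$ with $A$ finite, and let $x\in E$. Take $F\supset A\cup\{x\}$ and $\alpha=t1_A$. By (4.2), $u=Rc+R\alpha u$ on $F$. By (4.8), $R_{xy}\le1/t$ for $y\in A$, and so $|u(x)|\le t^{-1}\sum|c_y|+\max_A|u|$. Letting $t\to\infty$, we get
$$\|u\|=\max_A|u|.\tag{4.9}$$
In particular $\|g_y\|=g(y,y)$. Applied to $g_y-g_z$, (4.9) shows that $y\mapsto g_y$ is continuous in the uniform norm.

Let $D\ni o$ be a countable dense subset of $E$. Set $j(x)=(g_y(x))_{y\in D}$, and let $S$ be the closure of $j(E)$ in the compact metrizable space $\prod_{y\in D}[0,g(y,y)]$. For $y\in D$ we regard $g_y$ as a coordinate function on $S$. By uniform approximation, every $g_y$ with $y\in E$ becomes an element of $C(S)$, with $g_y(j(x))=g(x,y)$.

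*The resolvent.* Choose weights $m_y>0$ with $\sum_{y\in D}m_yg(y,y)<\infty$, and define on $C(S)$
$$Uf=\sum_{y\in D}m_y\,f(j(y))\,g_y .$$
Let $V_n$ be the partial sums over finite sets $D_n\uparrow D$. Then $\|U-V_n\|\to0$.

Let $\lambda>0$ and suppose that $w+\lambda V_nw=f$. Compose with $j$, restrict to a finite set $F\supset D_n$, and put $\alpha=\lambda m1_{D_n}$. The equation becomes $(I+G\alpha)w=f$. Since $(I-R\alpha)(I+G\alpha)=I$ by (4.2), we obtain
$$w=f-R\alpha f\quad\text{on }F.$$
As $F$ is arbitrary and $j(E)$ is dense, this has two consequences:

* $\|w\|\le2\|f\|$, by (4.8);
* if $f=g_y$, then $w\ge0$, because $w=R_{\cdot\,y}$ on any such $F\ni y$, by (4.2).

The operator $I+\lambda V_n$ is thus injective. Since $V_n$ has finite rank, $I+\lambda V_n$ is invertible, and its inverse has norm at most $2$. By the Neumann series, $T_\lambda=(I+\lambda U)^{-1}$ exists and is the norm limit of these inverses. In particular $T_\lambda g_y\ge0$ for every $y$.

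The operators $U_\lambda=T_\lambda U$ satisfy the resolvent equation. They are positive, because $U_\lambda f=\sum m_yf(j(y))\,T_\lambda g_y$. From $\lambda U_\lambda=I-T_\lambda$ we get $\lambda U_\lambda g_y\le g_y$, and $y=o$ gives $\lambda U_\lambda1\le1$. The $g_y$ separate the points of $S$ by construction. Theorem B therefore provides a process $X$. Letting $\lambda\to0$, we find
$$\mathbb E_\xi\int_0^\infty f(X_t)\,dt=Uf(\xi),\tag{4.10}$$
first for continuous $f$, and then for bounded Borel $f$.

*The local times.* Suppose that $y,z\in D$ and $j(y)=j(z)$. The function $g(y,y)g_z-g(y,z)g_y$ vanishes at $y$, hence at $z$, hence everywhere by (4.9). Consequently $U1_{\{j(y)\}}=\gamma_y\,g_y$ for a constant $\gamma_y>0$. By (4.10),
$$L^y_t=\frac1{\gamma_y}\int_0^t1_{\{X_s=j(y)\}}\,ds\qquad(y\in D)$$
is a local time at $j(y)$ with $\mathbb E_\xi L^y_\infty=g_y(\xi)$.

For $y,z\in D$, put $B=L^y-L^z$ and $u=g_y-g_z$. By (4.1), $L^y_\infty$ and $L^z_\infty$ are square integrable, and
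$$\mathbb E_\xi B_\infty^2=2\,\mathbb E_\xi\int_0^\infty u(X_t)\,dB_t\le2\|u\|\,(\|g_y\|+\|g_z\|).$$
Since $B_t+u(X_t)=\mathbb E_\xi(B_\infty\mid\mathcal F_t)$ is a right-continuous martingale, Doob's inequality gives
$$\big(\mathbb E_\xi\sup_tB_t^2\big)^{1/2}\le\|u\|+2\big(2\|u\|(\|g_y\|+\|g_z\|)\big)^{1/2}.$$

Given $y\in E\setminus D$, choose $y_n\in D$ tending to $y$ with $\|g_{y_n}-g_y\|\le4^{-n}$. The bounds above for $L^{y_{n+1}}-L^{y_n}$ are summable. So $L^{y_n}$ converges uniformly in $t$, almost surely and in $L^2$, under every $\mathbb P_\xi$. The limit $L^y$ is a continuous additive functional with $\mathbb E_\xi L^y_\infty=g_y(\xi)$.

If $X_t\neq j(y)$, then $X$ avoids a neighbourhood of $j(y)$ during some interval $[t,t+\varepsilon]$. On this interval $L^{y_n}$ is constant for large $n$, and hence so is $L^y$. Such times $t$ lie in the countably many intervals of constancy of $L^y$, and carry no mass. Thus $L^y$ is a local time at $j(y)$.

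Finally, for every $y\in E$ the point $j(y)$ is visited with positive probability, since $g(y,y)>0$. It is therefore not a branching point, and the branching points can be removed from $S$. $\square$

**Proof of Theorem 3.1.** (ii) implies (iii), because $d(x)g(x,y)d(y)$ is equivalent to the Green function $g(x,y)d(y)^2$. (iii) implies (i) by Theorem 2.3.

Assume (i). The relation $\sim$ is reflexive and symmetric. It is transitive by Lemma 4.2(a), applied to the cycle $x,y,z,y$. The kernel $k^\circ$ equals $k$ within each class and is zero between different classes. In the expansion of a principal minor of $k$ over permutations, a nonzero term is a product over cycles, and each of them lies in a single class by Lemma 4.2(a). Hence $k$ and $k^\circ$ are equivalent.

The classes are open by continuity, so there are countably many. In each class choose a point $o$, and for $x,y$ in that class set
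$$d(x)=\frac{k(x,o)}{\sqrt{k(o,o)}},\qquad g(x,y)=\frac{k(x,y)}{d(x)d(y)}.$$
Then $g(\cdot,o)=1$ on the class. For a finite subset $F\ni o$ of the class,
$$G(I+\alpha G)^{-1}=d^{-1}R(\alpha d^{-2})\,d^{-1},$$
where $R$ is the resolvent of $K$. This matrix has positive entries by Lemma 4.2(b). Lemma 4.3 thus gives a Markov process for each class. Taking the disjoint union of their state spaces, and $g=0$ between classes, we obtain (ii).

If $k$ is symmetric, $k^\circ=k$ by definition. If $k$ is irreducible or $E$ is connected, there is only one class, and again $k^\circ=k$. The function $d$ is positive if $k\ge0$. It is also positive if $E$ is connected, since it is continuous, has no zero, and $d(o)>0$. $\square$

**Proof of Corollary 3.2.** Assume (i). Since $|K|\ne0$, every point lies on a cycle. So $k(x,x)\ne0$ by Lemma 4.2(a), and $k(x,x)=R_{xx}(0)\ge0$ by Lemma 4.1. The preceding proof applies, and $K$ is equivalent to $B=K^\circ$.

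Let $\sigma$ be the sign of $d$, and put $A=\sigma B^{-1}\sigma$. By Lemma 4.2(b), applied in each class, $(A+tI)^{-1}=\sigma B(I+tB)^{-1}\sigma$ is nonnegative for all $t\ge0$. Taking $t=0$ gives $A^{-1}\ge0$. The expansion
$$(A+tI)^{-1}=t^{-1}I-t^{-2}A+O(t^{-3})\qquad(t\to\infty)$$
shows that the off-diagonal entries of $A$ are nonpositive. This is (ii).

Assume (ii), and put $A=\sigma B^{-1}\sigma$ and $h=A^{-1}\mathbf 1$. The entries of $h$ are positive. The matrix $Q=(-h_xA_{xy}h_y)$ has nonnegative off-diagonal entries and row sums $-h_x<0$. It therefore generates a killed Markov chain on $E$, with Green function $G=(-Q)^{-1}$. Then $B=dGd$ with $d=\sigma h$, which is (iii).

Finally, (iii) implies (i) by Theorem 2.3, since $dGd$ is equivalent to $Gd^2$. $\square$

**Proof of Remark 3.1.2.** It is enough to treat one class, with the notation of Lemma 4.3.

(a) If $j(x)=j(x')$, then $g(x,\cdot)=g(x',\cdot)$, and the minor on $\{x,x'\}$ vanishes. If $E$ is compact, so is the class, and its continuous image under $j$ is all of $S$.

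(b) Let $N=S\setminus j(D)$. By (4.10), for each $\xi$ we have $\mathbb P_\xi(X_s\in N)=0$ for almost every $s$. Given $x$ and $t>0$, choose $s\in(0,t)$ such that $\mathbb P_x(X_s\in N)=0$ and $\mathbb P_z(X_{t-s}\in N)=0$ for all $z\in D$. The Markov property gives $\mathbb P_x(X_t\in N)=0$. Define
$$p_t(x,\cdot)=\sum_{y\in D}\frac{m_y}{\gamma_y}\,\mathbb P_x(X_t=j(y))\,\delta_y .$$
By the definition of $\gamma_y$, the numbers $m_y/\gamma_y$ add up to $1$ on each fibre of $j$ in $D$. So $(p_t)$ is sub-Markovian and inherits the Chapman–Kolmogorov equation from $X$. By (4.10), $\int_0^\infty p_t(x,\{y\})\,dt=g(x,y)\,m_y$. $\square$

## References

[1] R. B. Bapat, Infinite divisibility of multivariate gamma distributions and M-matrices. *Sankhyā Ser. A* 51 (1989), 73–78.

[2] R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*. Academic Press, 1968.

[3] S. Bochner, *Harmonic Analysis and the Theory of Probability*. University of California Press, 1955.

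[4] N. Eisenbaum, Characterization of positively correlated squared Gaussian processes. *Ann. Probab.* 42 (2014), 559–575.

[5] N. Eisenbaum, Permanental vectors with nonsymmetric kernels. *Ann. Probab.* 45 (2017), 210–224.

[6] N. Eisenbaum and H. Kaspi, A characterization of the infinitely divisible squared Gaussian processes. *Ann. Probab.* 34 (2006), 728–742.

[7] N. Eisenbaum and H. Kaspi, On permanental processes. *Stochastic Process. Appl.* 119 (2009), 1401–1415; arXiv:math/0610600.

[8] N. Eisenbaum and F. Maunoury, Existence conditions of permanental and multivariate negative binomial distributions. *Ann. Probab.* 45 (2017), 4786–4820.

[9] R. K. Getoor, *Markov Processes: Ray Processes and Right Processes*. Lecture Notes in Math. 440, Springer, 1975.

[10] R. C. Griffiths, Characterization of infinitely divisible multivariate gamma distributions. *J. Multivariate Anal.* 15 (1984), 13–20.

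[11] R. C. Griffiths and R. K. Milne, A class of infinitely divisible multivariate negative binomial distributions. *J. Multivariate Anal.* 22 (1987), 13–23.

[12] M. B. Marcus and J. Rosen, *Markov Processes, Gaussian Processes, and Local Times*. Cambridge University Press, 2006.

[13] F. Maunoury, Necessary and sufficient conditions for the existence of α-determinantal processes. arXiv:1510.03975.

[14] D. Ray, Resolvents, transition functions, and strongly Markovian processes. *Ann. of Math.* 70 (1959), 43–72.

[15] D. Vere-Jones, Alpha-permanents and their applications to multivariate gamma, negative binomial and ordinary binomial distributions. *New Zealand J. Math.* 26 (1997), 125–149.
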